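\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\scs}{\mathrm{scs}}

\title{Stochastic Set Cover with Imperfect Coverage\\ and with Singleton States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic set cover, each item of a collection $\A$ can be evaluated at a cost, and then covers a random subset of a ground set $\B$, called its state. The adaptive greedy algorithm is known to have approximation ratio $H(|\B|)$ under perfect coverage, that is, when the items together always cover $\B$. Without this assumption, the best known ratio can be as large as $H(|\A||\B|)$. We remove the assumption at no loss: a reweighted greedy algorithm has ratio $H(|\B|)$ on every instance. For integer-valued submodular utilities, again with no coverage assumption, the usual greedy algorithm has ratio $2+\ln\mu$, where $\mu\ge1$ is the expected utility of all the items.

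We also answer, in the negative, the question of whether $|\B|$ can be replaced by the largest cardinality of a state. Even when coverage is perfect and every state has at most one element, the greedy algorithm has worst-case ratio $(1-o(1))\ln|\B|$, and the optimal cost is NP-hard to approximate within any constant factor.
\end{abstract}

\section{Introduction}

An instance $\I$ of stochastic set cover has a finite ground set $\B$ and a finite collection $\A$ of \emph{items}. Item $F$ has a cost $C(F)>0$ and a random \emph{state} $V(F)\subseteq\B$. Different items have independent states, but the elements within one state may be correlated arbitrarily. We write $q_F(e)=\Pr[e\in V(F)]$, and we only speak of states that have positive probability.

An algorithm evaluates items one at a time. It pays for each item and learns its state, and its next action may depend on the states seen so far. Let $f(S)=|\bigcup_{F\in S}V(F)|$. An algorithm is \emph{valid} if the set $S$ of items it evaluates satisfies
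\begin{gather}
\Pr[f(S)=f(\A)]=1. \label{eqn:valid}
\end{gather}
Thus an element may be left uncovered only when it is certain that no item covers it. We write $\opt(\I)$ for the least expected cost of a valid algorithm. This optimal algorithm may use the full state distributions and unlimited computation, and we may take it to be deterministic. Our set cover algorithms use only the costs and the numbers $q_F(e)$.

The instance has \emph{perfect coverage} if $f(\A)=|\B|$ with probability $1$. The problem with \emph{imperfect coverage} makes no such assumption. We denote by $\kappa$ the largest cardinality of a state, and we say that the instance has \emph{singleton states} if $\kappa=1$. The algorithm \texttt{Greedy} repeatedly evaluates an item that minimizes the ratio of cost to expected increase in $f$, and stops when no item can increase $f$. We write $H(n)=\sum_{j=1}^n 1/j$, with $H(0)=0$.

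\subsection{Related Work}

The problem with perfect coverage goes back to Goemans and Vondr\'ak~\cite{GV}. Im, Nagarajan and van der Zwaan~\cite{INZ} proved a ratio of $O(\log|\B|)$ for \texttt{Greedy}, and Parthasarathy~\cite{Par} proved the ratio $H(|\B|)$. Hellerstein, Kletenik and Parthasarathy~\cite{HKP} extended this to $H(Q)$ for integer-valued submodular utilities with $f(\A)=Q$ in every realization. The bound $4(1+\ln Q)$ of Al-Thani, Cui and Nagarajan~\cite{ACN} allows certain correlations between items and makes the same coverage assumption. A ratio of $(1-\varepsilon)\ln|\B|$ is NP-hard to achieve even for deterministic items~\cite{DS}.

Imperfect coverage includes the shared filter evaluation problem of Munagala, Srivastava and Widom~\cite{MSW}, in which the elements are queries and the items are filters. Let $\mathcal{E}$ be the set of pairs $(F,e)$ with $q_F(e)>0$. Liu et al.~\cite{Liu} proposed to run \texttt{Greedy} with $\mathcal{E}$ as the ground set; their analysis has an error, described in~\cite{HKP}. Parthasarathy~\cite{Par} proved the ratio $H(|\mathcal{E}|)$ for this approach, for arbitrary state distributions. To our knowledge this is the best previous bound. The size of $\mathcal{E}$ can be $|\A||\B|$, so it is not bounded by any function of $|\B|$.

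Theorem~\ref{thm:main} gives the ratio $H(|\B|)$ for imperfect coverage. Our algorithm coincides with \texttt{Greedy} under perfect coverage, so the theorem contains the main theorem of~\cite{Par}. Theorem~\ref{thm:sub} removes the coverage assumption from the bound $H(Q)$ of~\cite{HKP}, at an additive loss of less than $3/2$. As in~\cite{Par,HKP}, we condition the optimal algorithm on the state of the item chosen greedily. The additional observation is that an item can be skipped only if none of its states would have helped. Our weights resemble the residual normalization that Azar and Gamzu~\cite{AG} use for submodular ranking.

For deterministic items, \texttt{Greedy} has ratio $H(\kappa)$~\cite{Chv}. For items with at most $k$ states each, it has ratio $k(1+\ln\kappa)$~\cite{DHK,HK}. Parthasarathy~\cite{Par} asked whether $H(\kappa)$ holds in general under perfect coverage, and the submodular version of the question is left open in~\cite{HKP}. Theorem~\ref{thm:greedylb} shows that the answer to both is no: singleton states do not even improve the leading term of $H(|\B|)$. Theorem~\ref{thm:hard} shows that no polynomial-time algorithm has a ratio bounded by any function of $\kappa$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Its proof adapts the product construction of Jiang and Li~\cite{JL} for shortest common supersequences. We sparsify that product with expanders, in the spirit of derandomized graph products~\cite{AFWZ}.

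\section{Stochastic Set Cover with Imperfect Coverage: \texttt{Normalized} Algorithm}
\label{sec:main}

After some evaluations, the \emph{residual instance} consists of the items not yet evaluated. They reveal the same states as before, but elements already covered no longer count towards $f$. For a residual instance with item set $\A$ and an uncovered element $e$, let
\[
\pi(e)=1-\prod_{F\in\A}\bigl(1-q_F(e)\bigr)
\]
be the probability that some remaining item covers $e$. We call an uncovered element \emph{live} if $\pi(e)>0$.

\texttt{Normalized} stops if there is no live element. Otherwise it evaluates an item that minimizes
\begin{gather}
unitprice(F)=\frac{C(F)}{\sum_{e\text{ live}}q_F(e)/\pi(e)}, \label{eqn:price}
\end{gather}
and continues on the new residual instance, with $\pi$ recomputed. A zero denominator means an infinite price. The algorithm is valid and runs in polynomial time. Under perfect coverage, every element has an item that covers it with probability $1$. In that case $\pi(e)=1$ for every uncovered $e$, and \texttt{Normalized} is \texttt{Greedy}.

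\subsection{Analysis of the \texttt{Normalized} Algorithm}

Fix a residual instance $\I$ and an item $F$ of it, and write $V=V(F)$. Let $\I_v$ be the residual instance obtained when $F$ is evaluated and has state $v$. Let $O$ be the random set of items evaluated by a deterministic optimal algorithm for $\I$. Define
\[
a=\Pr[F\in O],\qquad X(v)=\E\Bigl[\sum_{F'\in O\setminus\{F\}}C(F')\Bigm| V=v\Bigr].
\]

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item[(i)] For every item $F'$, the event $F'\in O$ is determined by the states of the items other than $F'$. In particular, $F\in O$ is independent of $V$. For $F'\ne F$, the event $F'\in O$ is independent of $V(F')$ given $V$.
\item[(ii)] Fix states of the items other than $F$ for which $F\notin O$. Then $O$ does not depend on $V$, and $f(O)=f(\A)$ for every state of $F$.
\end{enumerate}
\end{fact}

Both parts hold because the state of an item cannot affect a run before the item is evaluated. Part (ii) also uses validity, and the fact that every combination of states has positive probability.

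\begin{claim}\label{claim:induction}
Let $\alpha$ be a nonnegative function on residual instances. Consider an algorithm whose next action depends only on the residual instance. Suppose that whenever it chooses an item $F$ in a residual instance $\I$,
\begin{gather}
\E\bigl[(\alpha(\I)-\alpha(\I_V))\,X(V)\bigr]\ \ge\ (1-a\,\alpha(\I))\,C(F). \label{eqn:step}
\end{gather}
Then its expected cost on every residual instance $\I$ is at most $\alpha(\I)\,\opt(\I)$.
\end{claim}
\begin{proof}
We use induction on the number of items. There is nothing to prove if the algorithm stops, so suppose that it chooses $F$. One valid algorithm for $\I_v$ simulates the optimal algorithm for $\I$, and supplies the answer $v$ at no cost if $F$ is requested. Hence $\opt(\I_v)\le X(v)$. By the induction hypothesis and (\ref{eqn:step}), the expected cost on $\I$ is at most
\[
C(F)+\E[\alpha(\I_V)X(V)]\ \le\ \alpha(\I)\bigl(a\,C(F)+\E[X(V)]\bigr)=\alpha(\I)\,\opt(\I).\qedhere
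\]
\end{proof}

Now let $F$ be the item chosen by \texttt{Normalized} in $\I$. Let $p=unitprice(F)$, let $n\ge1$ be the number of live elements, and let $b=1-a$.

\begin{claim}\label{claim:X}
For every state $v$ of $F$ and every live element $e$ with $q_F(e)>0$,
\[
X(v)\ \ge\ \frac{p}{\pi(e)}\;b\,\bigl(1+(n-1)b\bigr).
\]
\end{claim}
\begin{proof}
For a live element $e'$, let $\chi(e')$ be the probability, given $V=v$, that some item of $O\setminus\{F\}$ covers $e'$. No item has unit price below $p$. By Fact~\ref{fact:basic}(i) and the union bound,
\begin{gather}
X(v)\ \ge\ p\sum_{e'\text{ live}}\frac1{\pi(e')}\sum_{F'\ne F}\Pr[F'\in O\mid V=v]\,q_{F'}(e')
\ \ge\ p\sum_{e'\text{ live}}\frac{\chi(e')}{\pi(e')}. \label{eqn:chi}
\end{gather}
If $q_F(e')=0$, validity gives $\chi(e')=\pi(e')$.

Suppose instead that $q_F(e')>0$. Apply Fact~\ref{fact:basic}(ii) to a state of $F$ that contains $e'$. It shows that $O$ covers $e'$ whenever $F\notin O$, so $\chi(e')\ge b$. Also $\chi(e')\le\pi(e')$, since the event that an item other than $F$ covers $e'$ is independent of $V$ and has probability at most $\pi(e')$.

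Thus every term of the last sum in (\ref{eqn:chi}) is at least $b$. The term for $e$ is at least $b/\pi(e)$, and $b/\pi(e)\le1$. The sum is therefore at least
\[
\frac b{\pi(e)}+(n-1)b\ \ge\ \frac b{\pi(e)}\bigl(1+(n-1)b\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
On every instance of stochastic set cover, with or without perfect coverage, the expected cost of \texttt{Normalized} is at most $H(|\B|)$ times the optimum.
\end{theorem}
\begin{proof}
We apply Claim~\ref{claim:induction} with $\alpha(\I)=H(n)$, where $n$ is the number of live elements of $\I$. Evaluating $F$ creates no live elements, and each live element in its state lowers $\alpha$ by at least $1/n$. By Claim~\ref{claim:X}, for every state $v$,
\[
(\alpha(\I)-\alpha(\I_v))X(v)\ \ge\ \frac1n\sum_{e\in v,\ e\text{ live}}X(v)
\ \ge\ \frac{b(1+(n-1)b)}{n}\sum_{e\in v,\ e\text{ live}}\frac p{\pi(e)}.
\]
By (\ref{eqn:price}), the expectation of the last sum over $v$ is $C(F)$. Since $H(n)\ge1+(n-1)/n$, the factor in front satisfies
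\[
\frac{b(1+(n-1)b)}n=(1-a)\Bigl(1-\frac{n-1}{n}\,a\Bigr)\ \ge\ 1-\Bigl(1+\frac{n-1}n\Bigr)a\ \ge\ 1-aH(n).
\]
This proves (\ref{eqn:step}), and initially $n\le|\B|$.
\end{proof}

The weights $1/\pi(e)$ cannot be dropped. Let $\B=\{e_1,\dots,e_n\}$ with $n\ge2$. Let $F_0$ have cost $1$, always cover $e_1,\dots,e_{n-1}$, and cover $e_n$ with probability $\varepsilon$. For each $j<n$, add an item with the single state $\{e_j\}$ and cost $1/(j+2\varepsilon)$. Evaluating only $F_0$ is valid. \texttt{Greedy}, however, evaluates the items for $e_{n-1},\dots,e_1$ and then $F_0$. As $\varepsilon\to0$, its ratio tends to $1+H(n-1)>H(n)$.

\section{Stochastic Submodular Cover with Imperfect Coverage}

In this section states are arbitrary labels from a finite set, and $f(S)$ is a nonnegative integer determined by the items of $S$ and their states. We assume that $f(\emptyset)=0$, and that $f$ is monotone and submodular for each fixed assignment of states. This is the integer-valued model of~\cite{HKP}, except that $f(\A)$ may be random. Validity is still defined by (\ref{eqn:valid}). \texttt{Greedy} needs access to the expected marginal gains, and it is valid by submodularity.

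The residual instance $\I_v$ has utility $f(S\cup\{F\})-f(\{F\})$, with $F$ in state $v$. Fact~\ref{fact:basic} and Claim~\ref{claim:induction} hold with the same proofs. Fix a residual instance and let $\mu=\E[f(\A)]$. Let $F$ be the item chosen by \texttt{Greedy}, let $\Delta=\E[f(\{F\})]$, and let $p=C(F)/\Delta$.

\begin{claim}\label{claim:Xsub}
For every state $v$ of $F$, we have $X(v)\ge p(1-a)$ and $X(v)\ge p(1-2a)\mu$.
\end{claim}
\begin{proof}
The greedy rule, Fact~\ref{fact:basic}(i) and submodularity give
\[
X(v)\ \ge\ p\,\E\Bigl[\sum_{F'\in O\setminus\{F\}}f(\{F'\})\Bigm|V=v\Bigr]\ \ge\ p\,\E[f(O\setminus\{F\})\mid V=v].
\]
Let $g\ge1$ be the largest value of $f(\{F\})$ over the states of $F$. Let $Y=f(\A\setminus\{F\})$, which is independent of $V$. If $F\notin O$, Fact~\ref{fact:basic}(ii) gives $f(O)=Y=f(\A)\ge g$. If $F\in O$, then $f(O\setminus\{F\})\ge f(\A)-g\ge Y-g$, and $f(\A)\le Y+g$. It follows that $\mu\le\E[Y]+ag$, and that
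\[
X(v)\ge p(1-a)g\qquad\text{and}\qquad X(v)\ge p(\E[Y]-ag)\ge p(\mu-2ag).
\]
The first inequality gives $X(v)\ge p(1-a)$. The bound $X(v)\ge p(1-2a)\mu$ follows from the first inequality if $g\ge\mu$, and from the second if $g\le\mu$.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $\varphi(x)=1+x$ for $0\le x\le1$ and $\varphi(x)=2+\ln x$ for $x\ge1$. The expected cost of \texttt{Greedy} is at most $\varphi(\E[f(\A)])$ times the optimum.
\end{theorem}
\begin{proof}
We apply Claim~\ref{claim:induction} with $\alpha(\I)=\varphi(\mu)$. Let $\mu_v$ be the value of $\mu$ for $\I_v$. Then $\E[\mu-\mu_V]=\Delta$. By submodularity and monotonicity, $\mu_v\le\E[f(\A\setminus\{F\})]\le\mu$ for every $v$.

The function $\varphi$ is concave, with $\varphi'(x)=1/\max(1,x)$. Claim~\ref{claim:Xsub} gives $\varphi'(\mu)X(v)\ge p(1-a\varphi(\mu))$: use its first bound if $\mu\le1$, and its second bound together with $\varphi(\mu)\ge2$ otherwise. Hence
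\[
\E\bigl[(\varphi(\mu)-\varphi(\mu_V))X(V)\bigr]\ \ge\ \E\bigl[(\mu-\mu_V)\varphi'(\mu)X(V)\bigr]\ \ge\ p\Delta\,(1-a\varphi(\mu)),
\]
which is (\ref{eqn:step}).
\end{proof}

In the example at the end of Section~\ref{sec:main}, $\mu$ tends to $n-1$ and the ratio tends to $1+H(n-1)$. So the constant $2$ in $2+\ln\mu$ cannot be lowered to $3/2$.

\section{Stochastic Set Cover with Singleton States: \texttt{Greedy} Algorithm}

Fix an integer $L\ge4$, and set $h=H(L+1)-1\ge1$, $m=\lceil h^4\rceil$ and $n=mL$. The ground set is the disjoint union of groups $\B_1,\dots,\B_L$, each with $m$ elements. There are two kinds of items.
\begin{itemize}
\item Each $e\in\B_j$ has a \emph{sure item}, with the single state $\{e\}$ and cost $c_j=L/(L-j+2)$.
\item Each tuple $(e_1,\dots,e_L)\in\B_1\times\dots\times\B_L$ has $n$ independent \emph{tuple items}. Each costs $1$, and its state is uniform over $\{e_1\},\dots,\{e_L\}$.
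\end{itemize}
The instance has perfect coverage and singleton states, and $\sum_jc_j=Lh$.

\begin{theorem}\label{thm:greedylb}
For infinitely many $n$ there is an instance with $|\B|=n$, perfect coverage and singleton states, on which \texttt{Greedy} pays at least $\ln n-4\ln\ln n-3$ times the optimum.
\end{theorem}
\begin{proof}
Let $\B_j$ be the first group with an uncovered element. A tuple item covers a new element with probability at most $(L-j+1)/L<1/c_j$, and the costs $c_j$ increase with $j$. So \texttt{Greedy} chooses a sure item of $\B_j$. It therefore evaluates all the sure items and pays $mLh=nh$.

A second algorithm first evaluates $n$ tuple items. Each time, it chooses a tuple that has an uncovered element in every group that still contains one. It then finishes with sure items. The number $Y_j$ of tuple items whose state falls in $\B_j$ is binomial, with mean $m$ and variance at most $m$. The expected number of elements of $\B_j$ left for sure items is
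\[
\E[\max(m-Y_j,0)]=\tfrac12\E|Y_j-m|\le\tfrac12\sqrt m.
\]
Hence $\opt\le n+Lh\sqrt m/2\le n(1+1/(2h))$, and the ratio is at least $h-1/2$. Finally, $h\ge\ln L-1$, while $h\le\ln n$ and $m\le2h^4$. Thus $h\ge\ln n-4\ln\ln n-\ln2-1$.
\end{proof}

\section{Stochastic Set Cover with Singleton States: Hardness of Approximation}

For a family $\cL$ of strings over an alphabet $\Sigma$, let $\scs(\cL)$ be the length of a shortest string that contains every member of $\cL$ as a subsequence. We call $\cL$ \emph{$(\ell,r)$-bounded} if every string consists of exactly $\ell$ distinct letters, and every letter occurs in at least one and at most $r$ strings. Such a family satisfies
\begin{gather}
\ell\,|\cL|\ \le\ r\,|\Sigma|\ \le\ r\,\scs(\cL). \label{eqn:count}
\end{gather}
We first obtain bounded families with an arbitrarily large gap in $\scs$. We then encode them with singleton states, losing a factor that does not depend on $\ell$ or $r$.

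\subsection{Supersequences of Bounded Families}

We use two known results.

\begin{fact}[\cite{AK,BK}]\label{fact:vc}
There is a constant $\gamma>0$ for which the following is NP-hard. Given an integer $s$ and a graph with all degrees in $\{1,2,3\}$, distinguish $\tau\le s$ from $\tau\ge(1+\gamma)s$, where $\tau$ is the size of a minimum vertex cover.
\end{fact}

\begin{fact}\label{fact:expander}
For every $\delta>0$ there is a constant $D$ such that, for any finite set $\cL$, one can construct in polynomial time a set $P\subseteq\cL\times\cL$ with the following properties. It contains all pairs $(y,y)$. Each member of $\cL$ appears at most $D$ times in each coordinate. Finally, $P$ meets $Y\times Y'$ whenever $|Y|,|Y'|>\delta|\cL|$.
\end{fact}

To obtain Fact~\ref{fact:expander}, take the $8$-regular Margulis--Gabber--Galil graph on $N$ vertices, where $N$ is a square between $|\cL|$ and $4|\cL|$. Its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$, so in some constant power of the graph they are at most $\delta/4$ times the degree. Identify $\cL$ with a set of vertices, let $P$ consist of the adjacent and the equal pairs, and apply the expander mixing lemma. See~\cite{HLW} for both ingredients.

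\begin{claim}\label{claim:product}
Fix $\ell$, $r$ and $\eta\in(0,1)$. There is a constant $r'$ with the following property. Let $\cL$ be $(\ell,r)$-bounded. Let $G$ be a graph with vertex set $U$, all degrees in $\{1,2,3\}$, and vertex cover number $\tau$, and put $t=|U|+\tau$. One can construct in polynomial time a $(2\ell,r')$-bounded family $\cL'$ with
\[
(1-\eta)\,t\,\scs(\cL)\ \le\ \scs(\cL')\ \le\ t\,\scs(\cL).
\]
\end{claim}
\begin{proof}
Take $P$ and $D$ from Fact~\ref{fact:expander} with $\delta=\eta/r$. For $u\in U$ and a string $y$ over $\Sigma$, let $y^u$ be its copy over the alphabet $\{u\}\times\Sigma$. Let $\cL'$ consist of the concatenations $y^uz^v$, for all $(y,z)\in P$ and all ordered pairs $(u,v)$ of adjacent vertices. This family is $(2\ell,6rD)$-bounded.

For the upper bound, let $w$ be a shortest common supersequence of $\cL$, and let $J$ be a minimum vertex cover. Concatenate the strings $w^u$ for $u\in J$, then for $u\notin J$, and then for $u\in J$ again. For every adjacent pair $(u,v)$, some copy of $w^u$ precedes some copy of $w^v$. The total length is $t|w|$.

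For the lower bound, let $w$ be a common supersequence of $\cL'$. Call an interval of $w$ \emph{$u$-full} if it contains $y^u$ as a subsequence for all but at most $\delta|\cL|$ strings $y\in\cL$. By (\ref{eqn:count}), the missing strings have total length at most $\eta\,\scs(\cL)$. Appending them shows that a $u$-full interval has at least $(1-\eta)\scs(\cL)$ letters from $\{u\}\times\Sigma$.

The whole of $w$ is $u$-full, and the empty interval is not. Let $a_u$ be the last position of the shortest $u$-full prefix, and let $b_u$ be the first position of the shortest $u$-full suffix.

We show that $a_u<b_v$ for every adjacent pair $(u,v)$. For more than $\delta|\cL|$ strings $y$, the string $y^u$ cannot be embedded strictly before position $a_u$. For more than $\delta|\cL|$ strings $z$, the string $z^v$ cannot be embedded strictly after position $b_v$. Some $(y,z)\in P$ has both properties. In an embedding of $y^uz^v$ in $w$, the first half ends at or after $a_u$, and the second half starts at or before $b_v$. Hence $a_u<b_v$.

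The set $J=\{u: a_u<b_u\}$ is a vertex cover, since an edge $uv$ with both ends outside $J$ would give $a_u<b_v\le a_v<b_u\le a_u$. Each $u\in J$ has two disjoint $u$-full intervals. Therefore $|w|\ge(|U|+|J|)(1-\eta)\scs(\cL)$.
\end{proof}

\subsection{Reduction to Stochastic Set Cover}

Let $\cL$ be $(\ell,r)$-bounded, and write $y_i$ for the $i$th letter of $y\in\cL$. Define the constants
\[
K=64\ell^2r,\qquad \rho_i=K^i,\qquad m_\ell=1,\qquad m_{i-1}=2^{\rho_i}m_i\quad(1\le i\le\ell),\qquad Z=4rKm_0.
\]
The numbers $\rho_i$ increase with $i$. The products $\rho_im_{i-1}$ decrease with $i$, because $2^{\rho_i}>K$.

The instance $\I(\cL)$ has a group $\B_y$ of $m_0$ elements for each $y\in\cL$, and its ground set is the disjoint union of these groups. It has two kinds of items.
\begin{itemize}
\item Each element $e$ has a sure item, with the single state $\{e\}$ and cost $1$.
\item Each letter $\sigma$ has \emph{$\sigma$-items} of cost $1/Z$. A $\sigma$-item is specified by choosing, for every pair $(y,i)$ with $y_i=\sigma$, a possibly empty set $W_y\subseteq\B_y$ with $|W_y|\le m_{i-1}$. For each such pair and each $e\in W_y$, the state is $\{e\}$ with probability $\rho_i/Z$. With the remaining probability the state is empty. We include $r^2m_0Z$ independent copies for each choice of the sets.
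\end{itemize}
The probabilities of the nonempty states of a $\sigma$-item sum to at most $r\rho_1m_0/Z=1/4$, so the distribution is well defined. The instance has perfect coverage and singleton states. For fixed $\ell$ and $r$, it can be constructed in polynomial time.

The idea is that a later letter of $y$ covers the elements it targets faster, but can target far fewer of them. So the cheap way to cover $\B_y$ uses the letters of $y$ in order. The same scales, with geometrically growing rates on doubly exponentially shrinking sets, arise in the scheduling algorithm of Crutchfield et al.~\cite{CDFKS}.

\begin{claim}\label{claim:complete}
$\opt(\I(\cL))\le3\,\scs(\cL)$.
\end{claim}
\begin{proof}
Fix a shortest common supersequence $w$ and an embedding of each string in it. Every position of $w$ is used by some embedding, so each letter occurs at most $r$ times in $w$. We process the positions from left to right. We maintain the invariant that $\B_y$ has at most $m_{i-1}$ uncovered elements when the position of $y_i$ is reached.

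At a position with letter $\sigma$, call $(y,i)$ \emph{active} if $y_i$ is embedded there. Let $W_y$ be the set of uncovered elements of $\B_y$ for the active pairs, and let it be empty for the others. Evaluate copies of the resulting $\sigma$-item in batches of $Z$, so that each batch costs $1$. Stop once, for every active pair $(y,i)$, fewer than $m_i$ elements of $\B_y$ are uncovered. If this has not happened after $rm_0$ batches, cover all the active groups with sure items. There are enough copies for this, and the invariant is maintained. Since $m_\ell=1$, every element is covered at the end.

After $j\ge1$ batches, a given element of $W_y$ is uncovered with probability at most $\exp(-j\rho_i)$. By Markov's inequality, the probability that at least $m_i$ of them are uncovered is at most
\[
2^{\rho_i}\exp(-j\rho_i)\le\exp(-jK/4).
\]
There are at most $r$ active pairs, and $r\exp(-jK/4)\le2^{-j}$. So the expected number of batches at this position is at most $\sum_{j\ge0}2^{-j}=2$. The expected cost of its sure items is at most $rm_02^{-rm_0}\le1$.
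\end{proof}

For the converse, fix an optimal algorithm for $\I(\cL)$. Let \emph{phase $(y,i)$} consist of the evaluations just before which the number $k$ of uncovered elements of $\B_y$ satisfies
\[
K^2m_i<k\le m_{i-1}.
\]
For each $y$, the phases $(y,1),\dots,(y,\ell)$ are disjoint intervals of time and occur in this order. Call phase $(y,i)$ \emph{short} if fewer than $Z/4$ of its evaluations are $y_i$-items. Let $T_y$ be the total amount spent, over the whole run, on sure items of $\B_y$ and on $\sigma$-items with $\sigma$ a letter of $y$.

\begin{claim}\label{claim:short}
Phase $(y,i)$ is short with probability at most $4(\E[T_y]+2)/K$.
\end{claim}
\begin{proof}
Say that an evaluation \emph{gains} $1/k$ if it belongs to the phase and lowers the number of uncovered elements of $\B_y$ from $k$ to $k-1$. All other evaluations gain $0$. This number falls from $m_0$ to $0$ in unit steps, so the total gain is always
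\[
H(m_{i-1})-H(K^2m_i)\ \ge\ \ln\frac{m_{i-1}+1}{K^2m_i+1}\ \ge\ \rho_i\ln2-\ln(2K^2)\ \ge\ \frac{\rho_i}2.
\]
The last inequality uses $\rho_i\ge K\ge64$.

Suppose that an item $F$ is evaluated in the phase. Its expected gain, given the past, is at most
\begin{itemize}
\item $\rho_i/Z=\rho_iC(F)$, if $F$ is a $y_i$-item;
\item $\rho_j/Z\le\rho_iC(F)/K$, if $F$ is a $y_j$-item with $j<i$;
\item $\dfrac{\rho_jm_{j-1}}{Zk}\le\dfrac{\rho_{i+1}m_i}{ZK^2m_i}=\rho_iC(F)/K$, if $F$ is a $y_j$-item with $j>i$;
\item $1\le\rho_iC(F)/K$, if $F$ is a sure item of $\B_y$.
\end{itemize}
No other item can gain anything.

Let $M$ be the total gain minus the sum of the conditional expected gains. It is a sum of martingale differences, so $\E[M^2]$ is at most the expected sum of the squared gains. That sum is at most $\sum_{k\ge1}k^{-2}<2$, and hence $\E|M|\le2$.

In a short phase, less than $1/4$ is spent on $y_i$-items. In that case
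\[
\frac{\rho_i}2\ \le\ \frac{\rho_i}4+\frac{\rho_iT_y}K+|M|,
\]
and since $\rho_i\ge K$ this implies $T_y+|M|\ge K/4$. The claim follows from Markov's inequality.
\end{proof}

\begin{claim}\label{claim:sound}
$\scs(\cL)\le5\,\opt(\I(\cL))$.
\end{claim}
\begin{proof}
Write $\opt=\opt(\I(\cL))$. We build a string from a run of the optimal algorithm, by appending $\sigma$ whenever the number of $\sigma$-items evaluated so far reaches a positive multiple of $Z/4$. The expected length of this string is at most $4\,\opt$.

If phase $(y,i)$ is not short, then $y_i$ is appended during it. So $y$ is a subsequence unless one of its phases is short. Appending the whole of $y$ for each short phase $(y,i)$ therefore yields a common supersequence of $\cL$.

Each evaluation counts towards at most $r$ of the quantities $T_y$, so $\sum_y\E[T_y]\le r\,\opt$. By Claim~\ref{claim:short} and (\ref{eqn:count}),
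\[
\scs(\cL)\ \le\ 4\,\opt+\frac{4\ell^2}{K}\bigl(r\,\opt+2|\cL|\bigr)\ \le\ \frac{65}{16}\,\opt+\frac18\,\scs(\cL).
\]
Thus $\scs(\cL)\le\frac{65}{14}\,\opt$.
\end{proof}

\begin{theorem}\label{thm:hard}
Consider stochastic set cover with perfect coverage and singleton states, and let $c\ge1$ be any constant. It is NP-hard to approximate the optimal expected cost within a factor of $c$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time adaptive algorithm has approximation ratio $c$.
\end{theorem}
\begin{proof}
Take a graph with vertex set $U$ and an integer $s$ as in Fact~\ref{fact:vc}. The degree bounds give $\tau\ge|U|/4$, so we may assume $s\ge|U|/4$. Put $t=|U|+\tau$ and $t_0=|U|+s\le5s$. In the first case of Fact~\ref{fact:vc} we have $t\le t_0$, and in the second we have $t\ge(1+\gamma/5)t_0$.

Fix $\eta>0$ with $\theta=(1-\eta)(1+\gamma/5)>1$, and fix an integer $d$ with $\theta^d>15c^2$. Start from the $(1,1)$-bounded family that consists of a single one-letter string, and apply Claim~\ref{claim:product} $d$ times with the given graph. This yields, in polynomial time, a $(2^d,r)$-bounded family $\cL$, where $r$ is a constant, such that
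\[
((1-\eta)t)^d\le\scs(\cL)\le t^d.
\]
By Claims~\ref{claim:complete} and~\ref{claim:sound}, $\opt(\I(\cL))\le3t_0^d$ in the first case, and $\opt(\I(\cL))\ge\theta^dt_0^d/5>3c^2t_0^d$ in the second. This proves the first statement.

Now suppose that a polynomial-time adaptive algorithm has ratio $c$. Its expected cost on $\I(\cL)$ is at most $3ct_0^d$ in the first case, and more than $3c^2t_0^d$ in the second. We may assume $c\ge2$, so these two numbers differ by more than $1$. Every run costs at most the number of items, which is polynomial. Averaging polynomially many runs on sampled states therefore distinguishes the two cases with high probability.
\end{proof}

\section{Open Problem}

For singleton states, Theorems~\ref{thm:main} and~\ref{thm:hard} place the best polynomial-time ratio between $\omega(1)$ and $H(|\B|)$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. We do not know its order of growth. Crutchfield et al.~\cite{CDFKS} obtain a doubly logarithmic ratio for a related scheduling problem in which trials can be repeated freely. Is $O(\log\log|\B|)$ achievable for stochastic set cover with bounded $\kappa$? By Theorem~\ref{thm:greedylb}, \texttt{Greedy} does not achieve it.

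\end{document}
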